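\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\title{The exact reverse Littlewood--Offord bound in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\maketitle

\begin{abstract}
For all large $n$, we determine the least possible probability that a random signed sum of $n$ unit vectors in the plane has length at most $\sqrt2$. It is attained by three directions at $120^\circ$, and for $n=3m$ it equals $8^{-m}\sum_j\binom mj^3$. This gives the extremal value in a problem raised by Erd\H{o}s in 1945, for which the order of magnitude was known. We also find the asymptotic minimum in dimension three, which comes from the face-centred cubic lattice.
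\end{abstract}

\section{Introduction}
Given unit vectors $v_1,\dots,v_n\in\R^d$ and independent uniform signs $\eps_1,\dots,\eps_n$, let $S=\sum_i\eps_iv_i$. The Littlewood--Offord problem asks how likely $S$ can be to fall in a small ball. In 1945 Erd\H{o}s \cite{E45} raised the reverse question: how \emph{unlikely} can it be that $S$ is close to the origin? Write
$$F_d(n,r)=\min_{v_1,\dots,v_n}\PP(|S|\le r).$$
Erd\H{o}s conjectured that $F_2(n,1)\ge c/n$. An odd number of copies of each of two orthogonal vectors gives $F_2(n,r)=0$ for even $n$ and $r<\sqrt2$ (see \cite{CC11}), so the right radius in the plane is $\sqrt2$. Beck \cite{B83} proved that $F_d(n,\sqrt d)\ge c_dn^{-d/2}$, which has the correct order. Another proof for $d=2$ was given by He, Ju\v{s}kevi\v{c}ius, Narayanan and Spiro \cite{HJNS24}. Smaller radii, where the parity of $n$ matters, are studied in \cite{HPS26,HS25}.

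The obvious candidate for a minimizer uses orthogonal directions, and gives $(4/\pi+o(1))/n$ in the plane. Beck asked whether such configurations are optimal. The authors of \cite{HJNS24} conjectured this for $d=2$ and large $n$, and asked how $\liminf_n nF_2(n,r)$ depends on $r$. Hollom, Portier and Souza \cite{HPS26} then found that three directions at $120^\circ$ do better. To our knowledge the minimum has remained open, even asymptotically.

To describe their construction, fix unit vectors $u_1,u_2,u_3\in\R^2$ with sum zero, and take $n_k$ copies of $u_k$. If $n_1,n_2,n_3$ have the same parity, then $S$ lies in the triangular lattice of minimal distance $2$, so $|S|<2$ only if $S=0$. For $n\ge2$, choose the $n_k$ to have the same parity, sum $n$, and pairwise differences at most $2$. The probability that $S=0$ is then
$$H_n=2^{-n}\sum_{j\equiv n\ (\mathrm{mod}\ 2)}\ \prod_{k=1}^3\binom{n_k}{(n_k+j)/2}\sim\frac{2\sqrt3}{\pi n}.$$
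We show that no configuration does better when $n$ is large.

\begin{theorem}\label{thm_plane}
There is $n_0$ such that $F_2(n,r)=H_n$ for all $n\ge n_0$ and $\sqrt2\le r<2$. In particular, if $n=3m\ge n_0$, then for any $n$ unit vectors in the plane at least $\sum_j\binom mj^3$ of the $2^n$ signed sums have length at most $\sqrt2$, and this is best possible.
\end{theorem}

\begin{theorem}\label{thm_space}
For $\sqrt3\le r<2$, we have $F_3(n,r)=(6\sqrt3+o(1))(\pi n)^{-3/2}$. This is attained by taking each of the six vectors $(e_i\pm e_j)/\sqrt2$, $i<j$, about $n/6$ times, with suitable parities.
\end{theorem}

Our starting point is an idea that Fang and Huang \cite{FH26} used for the average Hamming distance problem. They bound a non-smooth function of a signed sum by a combination of a quadratic and cosines, chosen to be exact on the lattice of the extremal example. Its expectation is then expressed through products of cosines. We need bounds from below, in several dimensions. Lemma \ref{lem_coarse} uses a minorant made from a quadratic and a trigonometric kernel. Lemmas \ref{lem_local} and \ref{lem_det} use a test function that is exact on a lattice and whose Fourier transform vanishes wherever else the cosine product can be large. These give the sharp constants. Poincar\'e inequalities then turn the planar estimate into an exact one.

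\section{The proof}
Let $\B$ be the closed unit ball and $\Gamma=\sum_iv_iv_i^{\mathsf T}$. We write $\widehat\psi(\xi)=\int\psi(x)e^{-i\xi\cdot x}dx$, and $c,C$ denote positive constants that do not depend on $n$. Replacing $v_i$ by $-v_i$ does not change the law of $S$. We begin with a variant of a classical rounding argument (compare \cite{BG81,B83}).

\begin{lemma}\label{lem_round}
Let $v_i$, $i\in I$, be unit vectors in $\R^d$, and let $Z_I=\sum_{i\in I}[-v_i,v_i]$. If $x\in Z_I+\B$, then $|x+\sum_{i\in I}\sigma_iv_i|\le\sqrt d$ for some signs $\sigma_i$.
\end{lemma}
\begin{proof}
Choose $t\in[-1,1]^I$ minimizing the length of $h=x+\sum t_iv_i$, so that $|h|\le1$. Subject to this, let $I'=\{i:|t_i|<1\}$ be as small as possible. The vectors indexed by $I'$ are linearly independent, since otherwise we could move $t$ along a dependency and shrink $I'$. They are orthogonal to $h$ by the minimality of $|h|$. Hence $|I'|\le d$, and $|I'|\le d-1$ if $h\ne0$. Independent signs with means $t_i$ satisfy
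$$\E\Big|x+\sum\sigma_iv_i\Big|^2=|h|^2+\sum(1-t_i^2)\le d.\qedhere$$
\end{proof}

The next lemma refines Beck's theorem, and will dispose of configurations that concentrate near a hyperplane. Test functions of the shape used here are familiar from linear programming bounds, as in \cite{CE03}.

\begin{lemma}\label{lem_coarse}
For all unit vectors in $\R^d$, we have $\PP(|S|\le\sqrt d)\ge c_d\det(\mathrm{Id}+\Gamma)^{-1/2}$.
\end{lemma}
\begin{proof}
Let $a=1/(4\sqrt d)$ and let $b$ be the fourfold convolution of $1_{[-a,a]}$. It is $C^2$, positive on $(-4a,4a)$, and convex for $|t|\ge2a$. So $b''+K_0b\ge0$ for some $K_0>0$. Put $K^2=dK_0+1$ and $\beta(\xi)=\prod_jb(\xi_j)$. Then $\beta$ is supported in $\B$, and $(K^2+\Delta)\beta\ge\beta\ge0$. The function
$$g(x)=\int(K^2+\Delta)\beta(\xi)\,e^{i\xi\cdot x}d\xi=(K^2-|x|^2)\prod_{j=1}^d\Big(\frac{2\sin ax_j}{x_j}\Big)^4$$
is at most $C1_{K\B}$. Let $w_i\in\B$ and $\Gamma'=\sum w_iw_i^{\mathsf T}$. Since $\cos u\ge e^{-u^2}$ for $|u|\le1$,
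\begin{equation}\label{eq_coarse}
\PP\Big(\Big|\sum\eps_iw_i\Big|\le K\Big)\ge c\,\E g\Big(\sum\eps_iw_i\Big)\ge c\int\beta(\xi)e^{-\xi^{\mathsf T}\Gamma'\xi}d\xi\ge\frac{c}{\sqrt{\det(\mathrm{Id}+\Gamma')}}.
\end{equation}

Let $m=\lceil K\sqrt d\rceil$. Repeat $m$ times the following step: from the remaining $v_i$, remove a basis of their span of largest volume. Let $I$ be the set of removed indices, and let $\Pi$ be the convex hull of $0$ and the vectors $\pm v_i$, $i\notin I$. By Cramer's rule, each remaining vector has coordinates in $[-1,1]$ in each removed basis. Therefore $m\Pi\subset Z_I$.

By John's theorem \cite{J48}, there is an invertible matrix $A$ with
$$\Pi+m^{-1}\B\subset A\B\subset\sqrt d\,(\Pi+m^{-1}\B).$$
Thus $\|A^{-1}\|\le m$ and $KA\B\subset Z_I+\B$. Applying \eqref{eq_coarse} to $w_i=A^{-1}v_i$, $i\notin I$, shows that $\sum_{i\notin I}\eps_iv_i\in Z_I+\B$ with probability at least $c\det(\mathrm{Id}+m^2\Gamma)^{-1/2}$. On this event Lemma \ref{lem_round} gives $|S|\le\sqrt d$ with conditional probability at least $2^{-md}$.
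\end{proof}

From now on we consider sequences of configurations, with $n\to\infty$ along some set of integers. A unit vector $u$ is \emph{frequent} if, for each neighbourhood of $u$, the number of $i$ with $v_i$ or $-v_i$ in that neighbourhood tends to infinity. The estimate \eqref{eq_ball} below is in the spirit of Hal\'asz \cite{H77}.

\begin{lemma}\label{lem_local}
\textup{(a)} If $\Gamma\succeq cn\,\mathrm{Id}$, then $\sup_x\PP(|S-x|\le K)=O(n^{-d/2})$ for every fixed $K$.

\textup{(b)} Suppose $\Gamma/n\to M\succ0$, and $y_1,\dots,y_d$ are linearly independent frequent vectors. Let $\Lambda=\sum_k2\Z y_k$ and $\Lambda^*=\{\xi:y_k\cdot\xi\in\pi\Z\text{ for all }k\}$. If $\psi\in C_c^\infty$ and $\widehat\psi$ vanishes on $\Lambda^*\setminus\{0\}$, then
$$n^{d/2}\,\E\psi(S)\to\frac{\int\psi}{\sqrt{(2\pi)^d\det M}}.$$
\end{lemma}
\begin{proof}
Put $\varphi(\xi)=\prod_i\cos(v_i\cdot\xi)$ and $q(\xi)=\sum_i\sin^2(v_i\cdot\xi)$. Then $|\varphi|\le e^{-q/2}$ and $\E\psi(S)=(2\pi)^{-d}\int\widehat\psi\varphi$. Let $U$ be a closed ball of diameter at most $1$, and let $\xi_0$ minimize $q$ on $U$. For $\xi\in U$,
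$$cn|\xi-\xi_0|^2\le q(\xi-\xi_0)\le2q(\xi)+2q(\xi_0)\le4q(\xi).$$
So $q(\xi)\ge q(\xi_0)/2+cn|\xi-\xi_0|^2/8$, and
\begin{equation}\label{eq_ball}
n^{d/2}\int_U|\varphi|\le C\exp\Big(-\frac14\min_Uq\Big).
\end{equation}
Part (a) follows by applying the inversion formula to translates of a smooth compactly supported majorant of $1_{K\B}$.

For (b), the frequency of the $y_k$ gives $q\to\infty$ uniformly on compact sets disjoint from $\Lambda^*$. By \eqref{eq_ball}, the measures $n^{d/2}|\varphi|\,d\xi$ are uniformly bounded on unit balls and tend to zero on such compact sets. The function $\widehat\psi$ is continuous, decreases rapidly, and vanishes on $\Lambda^*\setminus\{0\}$. Hence only a small neighbourhood of $0$ contributes to the limit. There we substitute $\xi=\zeta/\sqrt n$ and use dominated convergence, with $\varphi(\zeta/\sqrt n)\to e^{-\zeta^{\mathsf T}M\zeta/2}$.
\end{proof}

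In this setting, let $Q=\sum_k[-y_k,y_k]$, a fundamental domain of $\Lambda$. Let $\psi_0$ be the convolution of $1_Q$ with a smooth probability density supported in a sufficiently small ball about $0$. Then $\psi_0\ge0$ is supported in $Q+\frac12\B$, its transform vanishes on $\Lambda^*\setminus\{0\}$, and
\begin{equation}\label{eq_unity}
\sum_{\lambda\in\Lambda}\psi_0(x+\lambda)=1,\qquad\psi_0(0)=1,\qquad\int\psi_0=2^d|\det(y_1,\dots,y_d)|.
\end{equation}
This function need not be a minorant of $1_{\sqrt d\,\B}$. The next proof shows that it acts as one after averaging over sign changes.

\begin{lemma}\label{lem_det}
Under the assumptions of Lemma \ref{lem_local}\textup{(b)},
$$\liminf n^{d/2}\,\PP(|S|\le\sqrt d)\ge\Big(\frac2\pi\Big)^{d/2}\frac{|\det(y_1,\dots,y_d)|}{\sqrt{\det M}}.$$
\end{lemma}
\begin{proof}
After sign changes, choose disjoint index sets $D_1,\dots,D_d$ of size $m$, with $m\to\infty$ and $m=o(n)$, such that $v_i\to y_k$ uniformly for $i\in D_k$. For $I=(i_1,\dots,i_d)\in\prod_kD_k$, put $R_I=S-\sum_k\eps_{i_k}v_{i_k}$. For large $n$ the support of $\psi_0$ lies in $Z_I+\B$. So Lemma \ref{lem_round} gives
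\begin{equation}\label{eq_switch}
2^{-d}\,\E\psi_0(R_I)\le\E\big[\psi_0(R_I)1_{\{|S|\le\sqrt d\}}\big].
\end{equation}
Let $\theta=\max_k|m^{-1}\sum_{i\in D_k}\eps_i|$. For fixed signs and uniformly random $I$, each pattern $(\eps_{i_k})_k$ has probability at most $2^{-d}+C\theta$. The $2^d$ points $S-\sum_k\sigma_ky_k$ are distinct and congruent modulo $\Lambda$. Since $\psi_0$ is Lipschitz, \eqref{eq_unity} shows that the average of $\psi_0(R_I)$ over $I$ is at most $2^{-d}+C\theta+o(1)$.

Lemma \ref{lem_local}(a), applied to the vectors outside the $D_k$, gives
$$\E[\theta1_{\{|S|\le\sqrt d\}}]\le Cn^{-d/2}\,\E\theta=o(n^{-d/2}).$$
Averaging \eqref{eq_switch} therefore yields
$$\PP(|S|\le\sqrt d)\ge\min_I\E\psi_0(R_I)-o(n^{-d/2}).$$
Lemma \ref{lem_local}(b) applies to $R_I$ for every sequence of choices of $I$, and finishes the proof.
\end{proof}

We now bound the ratio in Lemma \ref{lem_det}. Combining John's decomposition with the Cauchy--Binet formula, as we do first, follows Pe{\l}czy\'nski and Szarek \cite{PS91}. Dimension three needs a further argument.

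\begin{lemma}\label{lem_geom}
Let $\nu$ be a compactly supported probability measure on $\R^d$ and $M=\int xx^{\mathsf T}d\nu$. Let $D$ be the largest absolute determinant of $d$ vectors in its support. Then $\det M\le D^2/3$ if $d=2$, and $\det M\le2D^2/27$ if $d=3$.

If $d=2$, $M\succ0$, $\nu$ is a symmetric measure on the unit circle and equality holds, then $\nu$ is uniform on the vertices of a regular hexagon.
\end{lemma}
\begin{proof}
We may assume $M\succ0$, and that $\nu$ maximizes $\det M$ among probability measures on its original support. Differentiating towards a point mass gives $x^{\mathsf T}M^{-1}x\le d$ on that support. The $\nu$-average of the left side is $d$, so equality holds on the support of $\nu$. The matrices $xx^{\mathsf T}$ thus lie in an affine space of dimension $\binom{d+1}2-1$. By Carath\'eodory's theorem, $M=\sum_ip_ix_ix_i^{\mathsf T}$ is a convex combination of $\binom{d+1}2$ of them.

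For $d=2$, the Cauchy--Binet formula gives
$$\det M\le D^2(p_1p_2+p_1p_3+p_2p_3)\le D^2/3.$$
In the stated equality case, the original $\nu$ is itself a maximizer, all $p_i=1/3$, and the three unit vectors have equal nonzero absolute determinants. So they span lines at $60^\circ$, with $M=\mathrm{Id}/2$ and $D=\sqrt3/2$. A unit vector on any other line has absolute determinant greater than $\sqrt3/2$ with one of them. Hence $\nu$ lives on the hexagon, and $M=\mathrm{Id}/2$ forces equal weights.

For $d=3$, scale so that $D=1$. Label the vectors $x_0,\dots,x_5$, with $p=p_0\ge1/6$ the largest weight. Differentiating the Cauchy--Binet formula in $p_0$ gives
$$3\det M=\sum_{1\le i<j\le5}p_ip_ja_{ij},\qquad a_{ij}=\det(x_0,x_i,x_j)^2\le1.$$
The $a_{ij}$ are the squared determinants $d_{ij}^2$ of five planar vectors. If $p\ge1/5$, the planar case bounds the sum by $(1-p)^2/3\le16/75<2/9$.

Suppose $p<1/5$. Any four of the planar vectors can be labelled so that the Pl\"ucker relation reads $|d_{12}d_{34}|+|d_{14}d_{23}|=|d_{13}d_{24}|\le1$. Hence
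$$\min(a_{12},a_{34})+\min(a_{14},a_{23})\le1,$$
and the two pairs attaining these minima share an index. Put $A=\sum_{i<j}a_{ij}$ and $A_i=\sum_{j\ne i}a_{ij}$. We conclude that $A-A_i\le5$ for every $i$, and $A_i\le3$ for some $i$. In particular $A\le8$.

Write $p_i=p-\delta_i$ and $\delta=\sum_{i=1}^5\delta_i=6p-1$. Then $\delta_i\ge0$ and $\delta<p<1/5$, so
\begin{align*}
\sum_{i<j}p_ip_ja_{ij}&\le p^2A-p\delta(A-5)+\frac{\delta^2}2\\
&\le8p^2-3p\delta+\frac{\delta^2}2=\frac29-\frac{\delta}{18}+\frac{2\delta^2}9\le\frac29.\qedhere
\end{align*}
\end{proof}

These lemmas already give the sharp constants. Take any sequence of configurations, and pass to a subsequence along which the empirical measure of the $\pm v_i$ converges to some $\nu$. Then $\Gamma/n\to M=\int xx^{\mathsf T}d\nu$, and all points in the support of $\nu$ are frequent. If $M$ is singular, Lemma \ref{lem_coarse} gives $n^{d/2}\PP(|S|\le\sqrt d)\to\infty$. Otherwise Lemmas \ref{lem_det} and \ref{lem_geom} apply. In both cases
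\begin{equation}\label{eq_asymp}
\liminf n^{d/2}\,\PP(|S|\le\sqrt d)\ge\begin{cases}2\sqrt3/\pi,&d=2,\\6\sqrt3/\pi^{3/2},&d=3.\end{cases}
\end{equation}

For the exact result we stay in the plane. Let $\Lambda=2\Z u_1+2\Z u_2$. It has covolume $2\sqrt3$ and covering radius $2/\sqrt3$, and its nonzero vectors have lengths $2,2\sqrt3,4,\dots$. Every direction is within $30^\circ$ of one of the $\pm u_k$. So for every $x$ there is $\lambda\in\{\pm2u_1,\pm2u_2,\pm2u_3\}$ with
\begin{equation}\label{eq_neighbour}
|x+\lambda|^2\le(|x|-\sqrt3)^2+1.
\end{equation}
Put $\rho_0=\sqrt3-1<3/4$.

\begin{lemma}\label{lem_walk}
Let $T$ be the random signed sum of $n_k$ copies of $u_k$, $k=1,2,3$, where $n_k/n\to1/3$. Let $\cL=\sum_kn_ku_k+\Lambda$.

\textup{(a)} There is $p\sim2\sqrt3/(\pi n)$ such that, uniformly for bounded $t\in\cL$,
$$\PP(T=t)=p\big(1-|t|^2/n+o(1/n)\big).$$

\textup{(b)} If $n_1+n_2+n_3=n$ and $0\in\cL$, then $\PP(T=0)\ge H_n$ for large $n$.
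\end{lemma}
\begin{proof}
By Fourier inversion, $\PP(T=t)$ is $2\sqrt3/(2\pi)^2$ times the integral of $\cos(t\cdot\xi)\prod_k\cos^{n_k}(u_k\cdot\xi)$ over a fundamental domain of $\Lambda^*$ centred at $0$. Outside a small disc the product is exponentially small. On the disc it is at most $e^{-cn|\xi|^2}$, and it tends to $e^{-|\zeta|^2/4}$ at $\xi=\zeta/\sqrt n$. Expanding $\cos(t\cdot\xi)$ to second order gives (a).

In (b) the $n_k$ have the same parity. We have $\PP(T=0)=\E[X^{n_1}Y^{n_2}Z^{n_3}]$, where $(X,Y,Z)=(\cos\alpha,\cos\beta,\cos(\alpha+\beta))$ with $\alpha,\beta$ independent uniform angles. This triple is exchangeable. If $n_1\ge n_2+4$, then replacing $(n_1,n_2)$ by $(n_1-2,n_2+2)$ decreases the probability by
$$\tfrac12\,\E\big[(XY)^{n_2}Z^{n_3}(X^2-Y^2)(X^h-Y^h)\big],\qquad h=n_1-n_2-2.$$
As $h$ is even, the integrand is nonnegative when $XYZ\ge0$. The region $\sqrt n\,(\alpha,\beta)\in[1,2]\times[3,4]$ contributes at least $cn^{-3}$. Also
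$$4XYZ=1+\cos2\alpha+\cos2\beta+\cos(2\alpha+2\beta)\ge-\tfrac12,$$
so the region $XYZ<0$ contributes at most $8^{-n/4}$ in absolute value, as long as all $n_k\ge n/4$. Thus each such step decreases the probability, and these steps lead to the triple defining $H_n$.
\end{proof}

Call a sequence of planar configurations \emph{tight} if $n\PP(|S|\le\sqrt2)\to2\sqrt3/\pi$.

\begin{lemma}\label{lem_structure}
After passing to a subsequence, applying a fixed rotation and changing signs, a tight sequence has the following properties.

\textup{(a)} The empirical measure of the $v_i$ tends to the uniform measure on $\{u_1,u_2,u_3\}$. For each $\eta>0$, the number of $v_i$ at distance more than $\eta$ from this set is bounded.

\textup{(b)} For every $\rho\in(\rho_0,\sqrt2)$, we have $\PP(\rho\le|S|\le\sqrt2)=o(1/n)$.
\end{lemma}
\begin{proof}
By the proof of \eqref{eq_asymp} and the equality case of Lemma \ref{lem_geom}, we may assume that $\nu$ is uniform on $\{\pm u_k\}$. Choose the signs so that each $v_i$ is at least as close to $\{u_k\}$ as $-v_i$ is. If the second claim in (a) failed, compactness would give a further subsequence with a frequent vector $u\notin\{\pm u_k\}$. Then $|\det(u,u_k)|>\sqrt3/2$ for some $k$, and Lemma \ref{lem_det} contradicts tightness.

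By Lemma \ref{lem_local}(a), we may assume that $n$ times the law of $S$ converges vaguely to a measure $\mu$. Apply Lemma \ref{lem_local}(b) to $\psi(\cdot+\lambda)-\psi$, for arbitrary $\psi\in C_c^\infty$ and $\lambda\in\Lambda$. This shows that $\mu$ is $\Lambda$-periodic. Applying it to $\psi_0$ shows that $\mu$ has mass $2\sqrt3/\pi$ on $\R^2/\Lambda$.

Let $N(x)\ge1$ be the number of points of $\Lambda$ at distance less than $\sqrt2$ from $x$. Then
$$\int_{\R^2/\Lambda}N\,d\mu=\mu(\{|x|<\sqrt2\})\le2\sqrt3/\pi,$$
so $N=1$ almost everywhere with respect to $\mu$. By \eqref{eq_neighbour}, $N(x)\ge2$ whenever $x$ is at distance more than $\rho_0$ from $\Lambda$. Hence $\mu(\rho_0\B)=2\sqrt3/\pi$. This gives $\liminf n\PP(|S|<\rho)\ge2\sqrt3/\pi$, and (b) follows from tightness.
\end{proof}

We shall use two Poincar\'e inequalities. On the cube $\{\pm1\}^m$, with $\sigma^i$ denoting a flip of coordinate $i$,
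\begin{equation}\label{eq_cube}
\Var g\le\frac14\sum_i\E|g(\sigma)-g(\sigma^i)|^2,
\end{equation}
with equality only for affine $g$. On a slice $\{\sigma\in\{\pm1\}^m:\sum\sigma_i=s\}$, with $\sigma^{ii'}$ denoting a transposition, the spectral gap computed in \cite{DS87} gives
\begin{equation}\label{eq_slice}
\Var g\le\frac1{2m}\sum_{i<i'}\E|g(\sigma)-g(\sigma^{ii'})|^2.
\end{equation}
On a product of slices the right sides add. Both inequalities apply to vector-valued $g$. We also use that $\Var g\ge\PP(g=0)\PP(g=1)$ for real $g$.

For disjoint index sets $I_1,I_2,I_3$, let $\bar v_k$ be the mean of the $v_i$ over $I_k$, and let $w=\bar v_1+\bar v_2+\bar v_3$. Define
$$V=\frac{n}{|I_1||I_2||I_3|}\sum_{(i,j,l)\in I_1\times I_2\times I_3}|v_i+v_j+v_l|^2=n|w|^2+\sum_k\frac n{|I_k|}\sum_{i\in I_k}|v_i-\bar v_k|^2.$$

\begin{lemma}\label{lem_variation}
Consider a sequence as in Lemma \ref{lem_structure}. For each $\gamma>0$ there is $\eta\in(0,1/100]$ such that the sets $I_k=\{i:|v_i-u_k|\le\eta\}$ satisfy $V\le\gamma$ for all large $n$.
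\end{lemma}
\begin{proof}
Otherwise there are a subsequence and $\eta=\eta_n\to0$ with $|I_k|/n\to1/3$ and $V>\gamma$. For a triple $G=(i,j,l)\in I_1\times I_2\times I_3$ put $w_G=v_i+v_j+v_l$, so that $|w_G|\le3\eta$. A random choice gives $\lfloor n/6\rfloor$ disjoint triples with $\sum|w_G|^2\ge\gamma/7$. Discard triples until this sum lies in $[\gamma/7,\gamma/6]$.

Call a triple \emph{active} if its three signs agree, which has probability $1/4$. Let $\mathcal E$ be the event that $\sum_{G\text{ active}}|w_G|^2<\gamma/30$. By Chebyshev's inequality, $\PP(\mathcal E)=o(1)$. Lemma \ref{lem_local}(a) applies to the vectors outside the triples, so $\PP(\mathcal E,\,|S|<3/4)=o(1/n)$.

Now condition on a set of active triples for which $\mathcal E$ fails, and on all signs outside the active triples. Then $S=x+\sum_{G\text{ active}}\eps_Gw_G$, with independent uniform signs $\eps_G$. The random part has variance at least $\gamma/60$ in some direction $e$, and we may assume $x\cdot e\ge0$. The central limit theorem gives $\PP(|S|\ge1.2)\ge c(\gamma)$, uniformly in the conditioning.

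Let $g$ be a fixed Lipschitz function equal to $1$ on $0.8\B$ and to $0$ where $|y|\ge1.2$. Flipping one $\eps_G$ moves $S$ by at most $6\eta<0.05$, so it can change $g(S)$ only if $3/4\le|S|\le1.25$. By \eqref{eq_cube}, conditionally,
$$c(\gamma)\,\PP(|S|<3/4)\le\Var g(S)\le C\gamma\,\PP(3/4\le|S|\le1.25).$$
Averaging and using Lemma \ref{lem_structure}(b), we get $\PP(|S|\le\sqrt2)=o(1/n)$. This contradicts tightness.
\end{proof}

The next lemma is the source of exactness. A small perturbation may push some sums out of the disc, but it pulls at least as many in.

\begin{lemma}\label{lem_exact}
There are absolute constants $\gamma_0,C_0>0$ such that the following holds for $0<\gamma\le\gamma_0$. Suppose $|I_k|/n\to1/3$, $\bar v_k\to u_k$, $|v_i-u_k|\le1/100$ for $i\in I_k$, and $V\le\gamma$. Put
$$S'=\sum_k\sum_{i\in I_k}\eps_iv_i,\qquad s_k=\sum_{i\in I_k}\eps_i,\qquad T=\sum_ks_ku_k.$$
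Let $t$ be a fixed point that lies in the coset of $\Lambda$ containing $T$. Then for all large $n$:

\textup{(a)} $\PP(|S'-t|\le C_0\sqrt\gamma)\ge1/(2n)$;

\textup{(b)} $\PP(|x+S'|\le\sqrt2)\ge\PP(T=t)$ whenever $|x+t|\le3/4$.
\end{lemma}
\begin{proof}
Write $n_k=|I_k|$ and $t=b_1u_1+b_2u_2$ with $b_1,b_2\in\Z$, and set $b_3=0$. The event $T=t$ says that $s_k=j+b_k$ for all $k$, for some integer $j\equiv n_3\pmod2$. On this event,
$$S'=b_1\bar v_1+b_2\bar v_2+jw+U,\qquad U=\sum_k\sum_{i\in I_k}\eps_i(v_i-\bar v_k).$$
Let $\PP_t$ denote probability conditioned on $T=t$, and let $\omega(j)$ be the law of $j$ under $\PP_t$. Given $j$, the signs are uniform on a product of three slices. So $\E[U\mid j]=0$, and \eqref{eq_slice} gives $\E[|U|^2\mid j]\le2\gamma$.

By Lemma \ref{lem_walk}(a), $\PP(T=t)\ge1/n$. The atoms of $s_1$ and $s_2$ are $O(n^{-1/2})$, so $\omega(j)\le C\,\PP(s_3=j)$ and $\sum_jj^2\omega(j)\le Cn$. Since $n|w|^2\le\gamma$, we get $\E[|S'-t|^2\mid T=t]\le C\gamma+o(1)$. This proves (a).

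For (b), let $W=x+S'$ and $\mathcal A=\{0.85\le|W|\le1.35\}$. We first show that, with an absolute constant $C$,
\begin{equation}\label{eq_loss}
\PP_t(|W|>\sqrt2)\le C\gamma\,\PP_t(\mathcal A).
\end{equation}
The conditional mean of $W$ is $m_j=x+b_1\bar v_1+b_2\bar v_2+jw$, and $|m_0|\le0.76$ for large $n$. For small $\gamma_0$ we have $\PP_t(|W-m_j|\le0.05\mid j)\ge1/2$.

Suppose $|m_j|\le1$. Apply \eqref{eq_slice} to $g(W)$, where $g$ is a fixed Lipschitz function equal to $1$ on $1.1\B$ and to $0$ where $|y|\ge1.3$. A transposition moves $W$ by at most $2|v_i-v_{i'}|\le0.04$, so it changes $g(W)$ only on $\mathcal A$. We obtain
$$\tfrac12\PP_t(|W|\ge1.3\mid j)\le C\gamma\,\PP_t(\mathcal A\mid j).$$

It remains to bound the total weight of the $j$ with $|m_j|>1$. We may assume $w\ne0$, and we treat positive $j$, the negative ones being symmetric. Let $j_1$ be the least such $j$ of the correct parity, so that $j_1>0.24/|w|$. For $j\ge\max_k|b_k|$ with $\omega(j)>0$,
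$$\frac{\omega(j+2)}{\omega(j)}=\prod_k\frac{n_k-j-b_k}{n_k+j+b_k+2}\le1-\frac jn.$$
Hence $\sum_{j\ge j_1}\omega(j)\le\omega(j_1)n/j_1\le5n|w|\,\omega(j_1)$. Now consider the values $j=j_1-2h$ with $1\le h\le0.05/|w|$. There are at least $0.04/|w|$ of them. Each has $0.9\le|m_j|\le1$ and $\omega(j)\ge\omega(j_1)$, and so $\PP_t(\mathcal A\mid j)\ge1/2$. Therefore $\PP_t(\mathcal A)\ge0.02\,\omega(j_1)/|w|$, and
$$\sum_{j\ge j_1}\omega(j)\le250n|w|^2\,\PP_t(\mathcal A)\le250\gamma\,\PP_t(\mathcal A).$$
This proves \eqref{eq_loss}.

Next we find sums with $T\ne t$ that lie in the disc. By \eqref{eq_neighbour}, on $\mathcal A$ some $\lambda\in\{\pm2u_k\}$ has $|W+\lambda|\le1.34$. Fix a $\lambda$ that works for at least a sixth of the sign vectors in $\mathcal A\cap\{T=t\}$. By symmetry, say $\lambda=-2u_1$.

If $j\ge0$, at least a third of the signs in $I_1$ are positive, and we flip any one of them. If $j<0$, at least a third of the signs in each of $I_2,I_3$ are negative, and we flip one in each. Since $2u_2+2u_3=\lambda$, in both cases the new sign vector has $T=t+\lambda$ and $|W|\le1.38$. It arises in at most $n_1$ ways in the first case, and at most $n_2n_3$ ways in the second. Double counting in the more common case gives
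$$\PP(T=t+\lambda,\ |W|\le\sqrt2)\ge\tfrac16\cdot\tfrac12\cdot\tfrac19\,\PP(\mathcal A,\ T=t).$$
If $\gamma_0$ is small, \eqref{eq_loss} shows that this is at least $\PP(T=t,\ |W|>\sqrt2)$. Part (b) follows.
\end{proof}

We can now prove both theorems.

\begin{proof}[Proof of Theorem \ref{thm_plane}]
The construction gives $F_2(n,r)\le H_n$ for $r<2$. Suppose that for infinitely many $n$ some configuration has $\PP(|S|\le\sqrt2)<H_n$. By \eqref{eq_asymp} and Lemma \ref{lem_walk}(a), this sequence is tight, and we normalize it as in Lemma \ref{lem_structure}. Fix a sufficiently small absolute constant $\gamma>0$. By Lemma \ref{lem_variation}, choose $I_1,I_2,I_3$ with $V\le\gamma/2$. Lemma \ref{lem_exact} applies to these sets, and still applies if one index is deleted from them.

Only boundedly many indices lie outside the $I_k$. Passing to a subsequence, we may assume that they are $1,\dots,m$, and that the coset $\cL=-\cL$ containing $T$ is fixed. For $\sigma\in\{\pm1\}^m$, write
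$$x(\sigma)=\sum_{i\le m}\sigma_iv_i=t(\sigma)+z(\sigma),$$
where $t(\sigma)$ is a point of $\cL$ nearest to $x(\sigma)$. We may assume that the function $t$ does not depend on $n$.

We have $|z(\sigma)|\le2/\sqrt3$. By Lemma \ref{lem_exact}(a) at the point $-t(\sigma)$, the event $|S-z(\sigma)|\le C_0\sqrt\gamma$ has probability at least $2^{-m}/(2n)$. So Lemma \ref{lem_structure}(b) forces
\begin{equation}\label{eq_z}
|z(\sigma)|\le\rho_0+2C_0\sqrt\gamma<3/4
\end{equation}
for large $n$. In particular the nearest point is unique, and $t(-\sigma)=-t(\sigma)$. Lemma \ref{lem_exact}(b) now gives
\begin{equation}\label{eq_reduce}
\PP(|S|\le\sqrt2)\ge\E_\sigma\,\PP(T=-t(\sigma)).
\end{equation}

We claim that $|t(\sigma)-t(\sigma^i)|=2$ for all $\sigma$ and $i$. Take $\sigma_i=1$ and put
$$\lambda=t(\sigma)-t(\sigma^i)=2v_i-z(\sigma)+z(\sigma^i)\in\Lambda.$$
By \eqref{eq_z}, $1/2\le|\lambda|\le7/2$, so $|\lambda|$ is $2$ or $2\sqrt3$. Suppose it is $2\sqrt3=2+2\rho_0$, and let $e=\lambda/|\lambda|$. Take the inner product of the last display with $e$ and use \eqref{eq_z}. We find that each of $v_i$, $-z(\sigma)/\rho_0$ and $z(\sigma^i)/\rho_0$ is within $C\gamma^{1/4}$ of $e$. Hence $x(\sigma)-v_i$ is within $C\gamma^{1/4}$ of the point $y=t(\sigma^i)+\lambda/2$.

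A vector of $\Lambda$ of length $2\sqrt3$ has the form $2(u_a-u_b)$. If $k$ is the third index, then $\lambda\perp u_k$ and $y\in\cL+u_k$. Delete one index $l$ from $I_k$. The new coset is $\cL+u_k$, so Lemma \ref{lem_exact}(a) applies at $-y$. It shows that
$$|S-\eps_iv_i-\eps_lv_l|\le C\gamma^{1/4}$$
with probability at least $2^{-m}/(2n)$. On this event, Lemma \ref{lem_round} provides a choice of $\eps_i,\eps_l$ with $|S|\le\sqrt2$. Every choice has $|S|\ge1$, because $v_i$ and $v_l$ are nearly orthogonal. This contradicts Lemma \ref{lem_structure}(b), and proves the claim.

Since $t$ is odd, the claim and \eqref{eq_cube} give $\E|t(\sigma)|^2\le m$. If equality holds, then $t$ is linear, and its coefficients are unit vectors in $\frac12\Lambda$, that is, members of $\{\pm u_k\}$. The right side of \eqref{eq_reduce} is then the probability that a signed sum of $n$ vectors from $\{u_k\}$ vanishes. It is at least $H_n$ by Lemma \ref{lem_walk}(b), a contradiction.

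So $\E|t(\sigma)|^2<m$. Then $m\ge2$, since an odd function of at most one sign is linear. The group $\frac12\Lambda/\Lambda$ is the Klein four-group, whose nonzero elements are represented by $u_1,u_2,u_3$. Every element of it is a sum of exactly $m$ nonzero elements. Thus there is a linear function $t'(\sigma)$ with coefficients in $\{u_k\}$ and values in $\cL$. It has $\E|t'(\sigma)|^2=m$. By both parts of Lemma \ref{lem_walk}, for large $n$,
$$\E_\sigma\,\PP(T=-t(\sigma))>\E_\sigma\,\PP(T=-t'(\sigma))\ge H_n.$$
Together with \eqref{eq_reduce}, this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_space}]
The lower bound is \eqref{eq_asymp}. For the upper bound, take $n/6+O(1)$ copies of each vector $(e_i\pm e_j)/\sqrt2$. If $n$ is even, make all multiplicities even. If $n$ is odd, make them odd exactly for $(e_1+e_2)/\sqrt2$, $(e_1+e_3)/\sqrt2$ and $(e_2-e_3)/\sqrt2$, which have a vanishing signed sum.

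Then $S$ lies in the face-centred cubic lattice generated by $\sqrt2(e_1+e_2)$, $\sqrt2(e_1-e_2)$ and $\sqrt2(e_1+e_3)$. This lattice has minimal distance $2$ and covolume $4\sqrt2$, and $\Gamma/n\to\mathrm{Id}/3$. For $r<2$, \eqref{eq_unity} and Lemma \ref{lem_local}(b) give
$$\PP(|S|\le r)=\PP(S=0)=\E\psi_0(S)\sim4\sqrt2\Big(\frac3{2\pi n}\Big)^{3/2}=\frac{6\sqrt3}{(\pi n)^{3/2}}.\qedhere$$
\end{proof}

\section{Concluding Remarks}
The minimizer in Theorem \ref{thm_plane} is not unique, since every sufficiently small perturbation of it has the same probability. Our proof uses compactness and gives no value of $n_0$.

\begin{question}
What is the least $n_0$ for which Theorem \ref{thm_plane} holds?
\end{question}

In dimension three we have proved only an asymptotic result. An exact one would need a version of Lemma \ref{lem_exact} for six directions, which satisfy three independent linear relations.

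\begin{conjecture}
For all large $n$, the value $F_3(n,\sqrt3)$ is attained by a configuration using only the vectors $(e_i\pm e_j)/\sqrt2$.
\end{conjecture}

In any dimension, the Cauchy--Binet formula gives $\det M\le D^2/d!$. So the proof of \eqref{eq_asymp} supplies an explicit constant in Beck's theorem:
$$\liminf_{n\to\infty}n^{d/2}F_d(n,\sqrt d)\ge(2/\pi)^{d/2}\sqrt{d!}.$$
For $d\le3$ the radius $\sqrt d$ is less than $2$, and the extremal configurations come from the densest lattice packings. For $d\ge4$ a ball about a lattice point also contains its neighbours, so a different answer should be expected.

\begin{question}
What is $\liminf_{n\to\infty}n^{d/2}F_d(n,\sqrt d)$ for $d\ge4$?
\end{question}

\noindent\textbf{Declaration of AI use.} This note was written by an AI system. No step relies on computer calculation.

\end{document}
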